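\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\HH}{\mathbb H}
\newcommand{\bP}{\mathbb P}
\newcommand{\calG}{\mathcal G}
\newcommand{\la}{\lambda}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\SL}{\operatorname{SL}}

\begin{document}

\title[The quantitative subspace Balian-Low theorem]
{A short proof of the quantitative subspace Balian-Low theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a Gabor Riesz sequence on a lattice $\Lambda\subset\R^2$ whose window
satisfies $g,\widehat g\in H^1(\R)$. For lattices of rational density, Caragea,
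Lee, Philipp and Voigtlaender proved that the distance from the time-frequency
shift $\pi(z)g$ to the closed span of the sequence is comparable to
$\dist(z,\Lambda)$. We give a short proof from textbook facts. The additivity of
the Fredholm index shows that the first distance vanishes only on $\Lambda$, and
a subadditivity inequality turns this into the linear lower bound. The argument
works for every lattice, so the hypothesis of rational density can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

The window of a Gabor Riesz basis for $L^2(\R)$ must be poorly localized in time
or in frequency. To state this precisely, write
$\pi(u,\eta)g(x)=e^{2\pi i\eta x}g(x-u)$ and
\[
  \HH^1(\R)=\{g\in H^1(\R):\widehat g\in H^1(\R)\}.
\]
For a lattice $\Lambda\subset\R^2$, let $(g,\Lambda)$ be the system
$(\pi(\la)g)_{\la\in\Lambda}$ and let $\calG(g,\Lambda)$ be its closed linear
span.

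\begin{thm}[Balian-Low theorem]
No system $(g,\Lambda)$ with $g\in\HH^1(\R)$ is a Riesz basis for $L^2(\R)$.
\end{thm}

Such a system may still be a Riesz sequence, that is, a Riesz basis for
$\calG(g,\Lambda)$. Building on work of Cabrelli, Molter and Pfander \cite{cmp}
on windows in the Feichtinger algebra $S_0(\R)$, Caragea, Lee, Pfander and
Philipp found an obstruction that survives in this situation.

\begin{thm}[\cite{clpp}]\label{t:qual}
Suppose that $(g,\Lambda)$ is a Riesz sequence, that $g\in\HH^1(\R)$, and that
$\Lambda$ has rational density. Then $\pi(z)g\in\calG(g,\Lambda)$ only for
$z\in\Lambda$.
\end{thm}

Caragea, Lee, Philipp and Voigtlaender made this statement quantitative. Their
main result \cite[Theorem~1.3]{clpv} is the case of rational density in the
following theorem, which is the subject of this note.

\begin{thm}\label{t:main}
Suppose that $(g,\Lambda)$ is a Riesz sequence, where $g\in\HH^1(\R)$ and
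$\Lambda\subset\R^2$ is any lattice. Then, for suitable $C_1,C_2>0$,
\begin{equation}\label{e:main}
  C_1\dist(z,\Lambda)\le\dist\big(\pi(z)g,\calG(g,\Lambda)\big)
  \le C_2\dist(z,\Lambda),\qquad z\in\R^2.
\end{equation}
\end{thm}

The upper bound is elementary. The proof of the lower bound in \cite{clpv}
linearizes the map $z\mapsto\pi(z)g$. It then shows that no nonzero directional
derivative at the origin lies in $\calG(g,\Lambda)$, by studying a matrix
differential equation for the Zak transform along almost every line. It also
invokes Theorem~\ref{t:qual}, whose proof in \cite{clpp} rests on the theory of
functions of vanishing mean oscillation. Our proof uses none of these tools, and
it proves Theorem~\ref{t:qual} along the way. As in \cite{clpv}, the constant
$C_1$ comes from compactness and is not explicit.

To our knowledge, even the qualitative statement is new for irrational density.
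It was proved for $g\in S_0(\R)$ in \cite{arb}, using the theorem of Pimsner,
Voiculescu and Rieffel on traces of projections in the irrational rotation
algebra. The case $g\in\HH^1(\R)$ was left open there.

\medskip

\emph{Structure of the proof.}
Let $d(z)$ be the middle term in \eqref{e:main}. There are two ideas. The first
is the inequality $d(nz)\le\kappa\,n\,d(z)$ for $n\in\N$, where $\kappa$ depends
only on the Riesz bounds. It carries a lower bound for $d$ away from the lattice
to a linear lower bound near the lattice. So it is enough to know that $d$ has
no zeros outside $\Lambda$.

The second idea excludes such zeros. After a change of coordinates, an extra
zero gives a factorization
\[
  S=T(x)\,T(x-s)\cdots T(x-(N-1)s),\qquad N\ge2,
\]
of the bilateral shift $S$ on $\ell^2(\Z)$. Compress each operator to
$\ell^2(\N_0)$. The left side has Fredholm index $-1$. The regularity of $g$
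forces the $N$ factors on the right to be Fredholm with one and the same index.
Thus $N$ divides $-1$, which is absurd.

\medskip

\emph{Relation to earlier work.}
The plan of splitting a lattice shift into $N$ factors and reaching a
contradiction by divisibility comes from \cite{cmp} and is also that of
\cite{clpp}. Those papers work with finite matrices of Zak transforms, which
requires rational density. We use the infinite matrices of Ron and Shen
\cite{rs} instead. The reduction to a fractional translation is taken from
\cite[Section~4]{arb}. The index of a compression to a half-line is classical in
Toeplitz theory; for banded unitaries it is, up to sign, the flow of Kitaev
\cite[Appendix~C]{k} and the quantum walk index of \cite{gnvw}.
Lemma~\ref{l:index}(b) is a form of the known homotopy invariance of the
essential codimension of two projections; compare \cite{bl}. What we add is the
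application of this index to Gabor spaces and the subadditivity inequality.

\medskip

Section~\ref{s:prep} introduces the index and the Ron-Shen matrices,
Section~\ref{s:sub} proves the subadditivity inequality, and
Section~\ref{s:proof} deduces Theorem~\ref{t:main}.

\section{Preparations}\label{s:prep}

\noindent{\bf Notation.}
We write $\N=\{1,2,\dots\}$, $\N_0=\N\cup\{0\}$, $[L,M]=LM-ML$ and
$Xf(x)=xf(x)$. A function $g\in L^2(\R)$ lies in $\HH^1(\R)$ exactly when
$g',Xg\in L^2(\R)$, and we then take its continuous representative. The unitary
operators $\pi(z)$ depend strongly continuously on $z$, and $\pi(z)\pi(w)$ is a
unimodular multiple of $\pi(z+w)$.

A Riesz sequence $(g,\Lambda)$ has \emph{bounds} $0<a\le b$ if
\begin{equation}\label{e:riesz}
  a\|c\|^2\le\Big\|\sum_{\la\in\Lambda}c_\la\pi(\la)g\Big\|^2\le b\|c\|^2,
  \qquad c\in\ell^2(\Lambda).
\end{equation}
It is then a frame for $\calG=\calG(g,\Lambda)$ with the same bounds. Thus
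$\sum_\la|\langle f,\pi(\la)g\rangle|^2$ is at most $b\|f\|^2$ for
$f\in L^2(\R)$, and at least $a\|f\|^2$ for $f\in\calG$.

Let $\bP$ be the orthogonal projection onto $\calG$. For $\la\in\Lambda$ we have
$\pi(\la)\calG=\calG$, so $\bP$ commutes with $\pi(\la)$. Hence the continuous
function
\[
  d(z):=\dist(\pi(z)g,\calG)=\|(I-\bP)\pi(z)g\|
\]
is $\Lambda$-periodic and vanishes on $\Lambda$.

For every $B\in\SL(2,\R)$ there is a unitary operator $U_B$ on $L^2(\R)$ which
preserves $\HH^1(\R)$ and for which $U_B\pi(z)U_B^*$ is a unimodular multiple of
$\pi(Bz)$ for all $z$; compare \cite[Section~9.4]{g}. Indeed, $\SL(2,\R)$ is
generated by the maps $(u,\eta)\mapsto(\eta,-u)$ and
$(u,\eta)\mapsto(u,\eta+\beta u)$, and for these one takes the Fourier transform
and multiplication by $e^{\pi i\beta x^2}$.

\subsection{An index for operators on \texorpdfstring{$\ell^2(\Z)$}{l2(Z)}}

We use three standard facts \cite[Chapter~XI]{c}. An operator that is invertible
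modulo compact operators is Fredholm. The index
$\ind F=\dim\ker F-\dim\ker F^*$ of a Fredholm operator is unchanged by compact
perturbations. The index of a product is the sum of the indices.

Let $\Pi$ be the orthogonal projection of $\ell^2(\Z)$ onto $\ell^2(\N_0)$. For
a bounded operator $M$ on $\ell^2(\Z)$, put $M_+=\Pi M|_{\ell^2(\N_0)}$. The
invertible operators $M$ for which $[\Pi,M]$ is compact form a group, and
$(LM)_+-L_+M_+$ is compact for $L,M$ in this group. Therefore
$\nu(M):=\ind M_+\in\Z$ is defined on the group, and
\begin{equation}\label{e:nu}
  \nu(LM)=\nu(L)+\nu(M),\qquad \nu(S)=-1,
\end{equation}
where $Se_k=e_{k+1}$ is the bilateral shift.

Call a family $(M(x))_{x\in\R}$ of operators on $\ell^2(\Z)$ \emph{admissible}
if
\begin{enumerate}
\item[(i)] $\sup_x\|M(x)\|<\infty$, and $M(x)$ and $M(x)^*$ are strongly
continuous in $x$;
\item[(ii)] $[\Pi,M(x)]$ is compact and is norm continuous in $x$.
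\end{enumerate}

\begin{lem}\label{l:index}
{\rm (a)} Linear combinations, products, adjoints and uniform limits of
admissible families are admissible. If $M$ is admissible and $aI\le M(x)\le bI$
for all $x$, where $a>0$, then $M^{-1}$ is admissible.

{\rm (b)} If $T$ is admissible, every $T(x)$ is invertible, and
$\sup_x\|T(x)^{-1}\|<\infty$, then $\nu(T(x))$ does not depend on $x$.
\end{lem}

\begin{proof}
(a) In the first assertion, only (ii) for products needs comment. If $M$
satisfies (i) and $K$ is compact, then $M(x)K$ and $KM(x)$ are norm continuous,
as one sees by approximating $K$ by operators of finite rank. Now use
$[\Pi,LM]=[\Pi,L]M+L[\Pi,M]$. The second assertion follows from the uniformly
convergent series $M^{-1}=b^{-1}\sum_{n\ge0}(I-M/b)^n$.

(b) Fix $y$. The family $R(x)=T(x)T(y)^{-1}$ is admissible and $R(y)=I$, so
$\|[\Pi,R(x)]\|\to0$ as $x\to y$. The inverses $R(x)^{-1}$ are uniformly
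bounded. Hence the block diagonal operator
\[
  \Pi R(x)\Pi+(I-\Pi)R(x)(I-\Pi)=R(x)-(2\Pi-I)[\Pi,R(x)]
\]
is invertible for $x$ near $y$, and so is its block $R(x)_+$. Thus
$\nu(R(x))=0$, and \eqref{e:nu} gives $\nu(T(x))=\nu(T(y))$. So $\nu(T(x))$ is
locally constant on $\R$, and therefore constant.
\end{proof}

\subsection{The Ron-Shen matrices}

The next lemma is the only place where the regularity of $g$ is needed for the
lower bound.

\begin{lem}\label{l:matrix}
Let $g\in\HH^1(\R)$ and $\alpha>0$, and let $(g,\alpha\Z\times\Z)$ be a Riesz
sequence with bounds $a,b$ and closed span $\calG$. Put
\[
  A(x)=\big(g(x+j-\alpha k)\big)_{j,k\in\Z}.
\]
\begin{enumerate}
\item[{\rm (a)}] The family $A$ is admissible, and $aI\le A(x)^*A(x)\le bI$ for
all $x$.
\item[{\rm (b)}] If $g(\cdot-s)\in\calG$, then there is an admissible family $T$
with $A(x-s)=A(x)T(x)$ for all $x$.
\end{enumerate}
\end{lem}

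\begin{proof}
(a) For $n\in\Z$ we have
\[
  m_n:=\max_{[n,n+1]}|g|^2\le\int_n^{n+1}\big(|g|^2+2|g||g'|\big)\,dx.
\]
Since $g,Xg,g'\in L^2(\R)$, it follows that $\sum_n(1+|n|)m_n<\infty$.
Consequently, if a family of real numbers $(t_i)$ has $O(1+|n|)$ members in
$[n,n+1)$, then $x\mapsto(g(x+t_i))_i$ is a continuous map into $\ell^2$. This
is dominated convergence, because $|g(x+t_i)|^2\le m_{n-l}+\dots+m_{n+l}$ when
$t_i\in[n,n+1)$ and $|x|\le l\in\N$.

This observation applies to the numbers $j-\alpha k$ along a fixed row or
column. So the rows and columns of $A(x)$ are continuous in $\ell^2$. It also
applies to the numbers $j-\alpha k$ indexed by
\[
  E=\{(j,k):j\ge0>k\ \text{ or }\ k\ge0>j\}.
\]
Indeed, $|j-\alpha k|=|j|+\alpha|k|$ on $E$, so the condition
$j-\alpha k\in[n,n+1)$ forces $|k|\le(|n|+1)/\alpha$, and it determines $j$ from
$k$. The entries of $[\Pi,A(x)]$ are $\pm g(x+j-\alpha k)$ on $E$ and zero
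elsewhere. Hence $[\Pi,A(x)]$ is Hilbert-Schmidt and is continuous in the
Hilbert-Schmidt norm. This proves (ii).

Put $Vf(x)=(f(x+j))_{j\in\Z}$. For any interval $J$ of length one, $V$ is
unitary from $L^2(\R)$ onto $L^2(J;\ell^2(\Z))$, and
\begin{equation}\label{e:V}
  V[\pi(\alpha k,n)g](x)=e^{2\pi inx}A(x)e_k,\qquad k,n\in\Z.
\end{equation}
Let $c=(c_k)$ be finitely supported, and let $p(x)=\sum_np_ne^{2\pi inx}$ be a
trigonometric polynomial. For the coefficients $c_kp_n$, the inequalities
\eqref{e:riesz} read
\[
  a\|c\|^2\int_J|p|^2\,dx\le\int_J|p(x)|^2\,\|A(x)c\|^2\,dx
  \le b\|c\|^2\int_J|p|^2\,dx.
\]
Such $p$ are dense in $L^2(J)$, and $\|A(x)c\|$ is continuous. Therefore
$a\|c\|^2\le\|A(x)c\|^2\le b\|c\|^2$ for every $x$, which gives the stated
bounds. Together with the continuity of the rows and columns, they imply (i).

(b) By Lemma~\ref{l:index}(a), the family $Q=A(A^*A)^{-1}A^*$ is admissible. The
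functions $f\in L^2(\R)$ with $Q(x)Vf(x)=Vf(x)$ for almost every $x$ form a
closed subspace. Since $QA=A$, this subspace contains $\calG$ by \eqref{e:V}. In
particular it contains $f=g(\cdot-s-\alpha k)$, for which $Vf(x)=A(x-s)e_k$.
Hence $Q(x)A(x-s)=A(x-s)$ for almost every $x$, and by strong continuity for
every $x$. Take $T(x)=(A(x)^*A(x))^{-1}A(x)^*A(x-s)$, which is admissible by
Lemma~\ref{l:index}(a).
\end{proof}

\section{Subadditivity of the Distance Function}\label{s:sub}

The following inequality holds without any regularity of the window. Its proof
uses the familiar device of exchanging the two functions in a sum of Gabor
coefficients.

\begin{lem}\label{l:sub}
Let $(g,\Lambda)$ be a Riesz sequence with bounds $a,b$, and put
$\kappa=\sqrt{b/a}$. Then
\[
  d(z+w)\le\kappa\,d(z)+d(w),\qquad z,w\in\R^2.
\]
In particular, $d(nz)\le\kappa\,n\,d(z)$ for all $n\in\N$.
\end{lem}

\begin{proof}
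Put $L=(I-\bP)\pi(z)\bP$ and $f=\pi(w)g$. Splitting $f=\bP f+(I-\bP)f$ gives
\[
  d(z+w)=\|(I-\bP)\pi(z)f\|\le\|Lf\|+d(w).
\]
As $\|Lg\|=d(z)$, it remains to show that $\|Lf\|\le\kappa\|Lg\|$.

For $\la\in\Lambda$, the operator $L$ commutes with $\pi(\la)$ up to a
unimodular factor. So $L^*L$, and with it $|L|=(L^*L)^{1/2}$, commutes with
$\pi(\la)$. Moreover, $|L|$ is self-adjoint and vanishes on $\calG^\perp$, so
its range lies in $\calG$. With $h=\pi(-w)|L|g$, the frame inequalities give
\[
  a\|Lf\|^2=a\big\||L|f\big\|^2
  \le\sum_{\la\in\Lambda}\big|\langle|L|\pi(w)g,\pi(\la)g\rangle\big|^2
  =\sum_{\la\in\Lambda}\big|\langle\pi(-\la)g,h\rangle\big|^2
  \le b\|h\|^2.
\]
Since $\|h\|=\|Lg\|$, the first assertion follows. The second follows from it by
induction.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

We begin with the upper bound, for which we repeat the argument of
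\cite[Proposition~4.1]{clpv}.

\begin{prop}\label{p:upper}
If $g\in\HH^1(\R)$, then $d(z)\le C_2\dist(z,\Lambda)$ for all $z$, where
$C_2^2=\|g'\|^2+4\pi^2\|Xg\|^2$.
\end{prop}

\begin{proof}
By periodicity we may assume that $z=(u,\eta)$ satisfies $|z|=\dist(z,\Lambda)$.
Since $g\in\calG$,
\begin{align*}
  d(z)\le\|\pi(z)g-g\|
  &\le\|\pi(u,0)g-g\|+\|\pi(0,\eta)g-g\|\\
  &\le|u|\,\|g'\|+2\pi|\eta|\,\|Xg\|\le C_2|z|.\qedhere
\end{align*}
\end{proof}

Next we prove Theorem~\ref{t:qual} for all lattices.

\begin{prop}\label{p:zeros}
If $g\in\HH^1(\R)$ and $(g,\Lambda)$ is a Riesz sequence, then $d(z)>0$ for all
$z\notin\Lambda$.
\end{prop}

\begin{proof}
Suppose that the closed set $\Gamma=\{z:d(z)=0\}$ is strictly larger than
$\Lambda$.

\medskip

\textbf{Step 1:} \emph{Reduction to a fractional translation.}
We first check that $\Gamma$ is a group, a fact known from
\cite[Proposition~A.1]{clmp}. It is closed under addition by Lemma~\ref{l:sub}.
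Given $z\in\Gamma$, compactness of $\R^2/\Lambda$ provides $n_i\in\N$ with
$n_iz\to0$ modulo $\Lambda$, and then $d(-z)=\lim_id((n_i-1)z)=0$.

So $\Gamma/\Lambda$ is a nontrivial closed subgroup of a torus. Such a subgroup
is finite or contains a circle. In either case some $\mu\in\Gamma$ has finite
order $N\ge2$ modulo $\Lambda$. Write $N\mu=m\la_1$, where $m\in\N$ and $\la_1$
is a primitive vector of $\Lambda$. Then $m$ is invertible modulo $N$, so
$\la_1/N\in\Z\mu+\Lambda\subset\Gamma$.

Extend $\la_1$ to a basis $\la_1,\la_2$ of $\Lambda$ with
$\alpha:=\det(\la_1,\la_2)>0$. Define $B\in\SL(2,\R)$ by $B\la_1=(\alpha,0)$ and
$B\la_2=(0,1)$. The system $(U_Bg,B\Lambda)$ satisfies the same hypotheses and
has closed span $U_B\calG$. Passing to this system, we may assume that
\[
  \Lambda=\alpha\Z\times\Z
  \qquad\text{and}\qquad
  g(\cdot-s)\in\calG,\quad\text{where } s=\alpha/N.
\]

\medskip

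\textbf{Step 2:} \emph{Comparison of indices.}
Lemma~\ref{l:matrix} gives $A(x-s)=A(x)T(x)$ with $T$ admissible. By the
definition of $A$ we also have $A(x-Ns)=A(x-\alpha)=A(x)S$. Apply the first
identity $N$ times and cancel the injective operator $A(x)$. The result is
\[
  S=T(x)\,T(x-s)\cdots T(x-(N-1)s),\qquad x\in\R.
\]
In particular, $T(x)$ is surjective. Moreover, for $c\in\ell^2(\Z)$,
\[
  a\|c\|^2\le\|A(x-s)c\|^2=\|A(x)T(x)c\|^2\le b\|T(x)c\|^2.
\]
So $T(x)$ is invertible and $\|T(x)^{-1}\|\le\sqrt{b/a}$. By
Lemma~\ref{l:index}(b), the integer $\nu(T(x))$ does not depend on $x$. Now
\eqref{e:nu} yields
\[
  -1=\nu(S)=N\,\nu(T(0)),
\]
which is impossible because $N\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Proposition~\ref{p:upper} is the upper bound. For the lower bound, choose $r>0$
such that $\dist(w,\Lambda)=|w|$ whenever $|w|\le2r$. The set
$\{w:\dist(w,\Lambda)\ge r\}$ is compact modulo $\Lambda$, so
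Proposition~\ref{p:zeros} gives
\[
  \gamma:=\min\Big\{\frac{d(w)}{\dist(w,\Lambda)}:\dist(w,\Lambda)\ge r\Big\}>0.
\]
Let $z\notin\Lambda$. By periodicity we may assume that $|z|=\dist(z,\Lambda)$.
Take the least $n\in\N$ with $n|z|\ge r$. Either $n=1$ or $n|z|<2r$, and in both
cases $\dist(nz,\Lambda)=n|z|\ge r$. Lemma~\ref{l:sub} now shows that
\[
  \gamma\,n|z|\le d(nz)\le\kappa\,n\,d(z).
\]
Thus \eqref{e:main} holds with $C_1=\gamma/\kappa$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bl}
L.G.~Brown and H.H.~Lee,
\emph{Homotopy classification of projections in the corona algebra of a
non-simple $C^*$-algebra},
Canad. J. Math. \textbf{64} (2012), 755--777.

\bibitem{clmp}
C.~Cabrelli, D.G.~Lee, U.~Molter, and G.E.~Pfander,
\emph{Time-frequency shift invariance of Gabor spaces generated by integer
lattices},
J. Math. Anal. Appl. \textbf{474} (2019); arXiv:1705.02495.

\bibitem{cmp}
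C.~Cabrelli, U.~Molter, and G.E.~Pfander,
\emph{Time-frequency shift invariance and the Amalgam Balian-Low theorem},
Appl. Comput. Harmon. Anal. \textbf{41} (2016); arXiv:1410.7085.

\bibitem{clpp}
A.~Caragea, D.G.~Lee, G.E.~Pfander, and F.~Philipp,
\emph{A Balian-Low theorem for subspaces},
J. Fourier Anal. Appl. \textbf{25} (2019); arXiv:1801.09237.

\bibitem{clpv}
A.~Caragea, D.G.~Lee, F.~Philipp, and F.~Voigtlaender,
\emph{A quantitative subspace Balian-Low theorem},
Appl. Comput. Harmon. Anal. \textbf{55} (2021); arXiv:1904.12250.

\bibitem{arb}
A.~Caragea, D.G.~Lee, F.~Philipp, and F.~Voigtlaender,
\emph{A Balian-Low type theorem for Gabor Riesz sequences of arbitrary density},
Math. Z. \textbf{303} (2023), article~48; arXiv:1904.12345.

\bibitem{c}
J.B.~Conway,
\emph{A Course in Functional Analysis}, 2nd ed., Springer, New York, 1990.

\bibitem{g}
K.~Gr\"ochenig,
\emph{Foundations of Time-Frequency Analysis}, Birkh\"auser, Boston, 2001.

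\bibitem{gnvw}
D.~Gross, V.~Nesme, H.~Vogts, and R.F.~Werner,
\emph{Index theory of one dimensional quantum walks and cellular automata},
Comm. Math. Phys. \textbf{310} (2012), 419--454.

\bibitem{k}
A.~Kitaev,
\emph{Anyons in an exactly solved model and beyond},
Ann. Physics \textbf{321} (2006), 2--111.

\bibitem{rs}
A.~Ron and Z.~Shen,
\emph{Weyl-Heisenberg frames and Riesz bases in $L_2(\R^d)$},
Duke Math. J. \textbf{89} (1997), 237--282.

\end{thebibliography}

\end{document}
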